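\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Optimal regular bipartite decompositions of graphs\\ with a small spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kotzig showed that a complete graph of even order $n$ decomposes into $\lceil\log_2n\rceil$ regular bipartite spanning subgraphs. Ferber, Frederickson, Mao, Yepremyan and Zhu showed that $\log_2d+36$ such subgraphs suffice for an $(n,d,\lambda)$-graph with $n$ even, $d$ large and $\lambda\le d/12$. We prove that $\lceil\log_2(d+1)\rceil$ subgraphs suffice, assuming only that $\lambda\le d-(\log_2d)^{100}$. The number of subgraphs is best possible, and the required spectral gap is best possible up to a polylogarithmic factor. In particular, all these graphs have $1$-factorizations.
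\end{abstract}

\section{Introduction}

A \emph{decomposition} of a graph $G$ is a family of subgraphs whose edge sets partition $E(G)$. Many classical problems ask how few subgraphs of a given kind are needed to decompose a graph. For bipartite subgraphs the answer is $\lceil\log_2\chi(G)\rceil$, as observed by Harary, Hsu and Miller \cite{HHM}. Here we require the bipartite subgraphs to be regular and spanning as well. Kotzig \cite{Kot} found that this costs nothing in a complete graph of even order.

\begin{theorem}[Kotzig]\label{thm:kotzig}
For even $n$, the least number of regular bipartite spanning subgraphs in a decomposition of $K_n$ is $\lceil\log_2n\rceil$.
\end{theorem}

For other regular graphs, even the existence of such a decomposition is a difficult question. It is equivalent to the existence of a \emph{$1$-factorization}, that is, a decomposition into perfect matchings. A natural sufficient condition is a spectral gap. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_i|\le\lambda$ for all $i\ge2$.

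For a single perfect matching, very little is needed: if $n$ is even, then $\lambda\le d-2$ suffices \cite{KS} (see \cite{CGH} for sharp conditions). Much more has been assumed in order to use every edge. For degrees linear in $n$, $1$-factorizations are known to exist in robust expanders \cite{KO} and in all large regular graphs of even order with $d\ge n/2$ \cite{CKLOT}. Without a density assumption, Ferber and Jain \cite{FJ} obtained a $1$-factorization when $\lambda\le d^{1-\eta}$, for fixed $\eta>0$ and large $d$. The strongest result of this kind that we know of is due to Ferber, Frederickson, Mao, Yepremyan and Zhu.

\begin{theorem}[Theorem 1.3 in \cite{FFMYZ}]\label{thm:old}
If $d$ is sufficiently large and $n$ is even, then every $(n,d,\lambda)$-graph with $\lambda\le d/12$ decomposes into at most $\log_2d+36$ regular bipartite spanning subgraphs.
\end{theorem}

There is related recent work on Hamilton cycles. Approximate Hamilton decompositions exist when $d/\lambda$ is large \cite{DKLMPS}. Brada\v c and Janzer \cite{BJ} find a Hamilton cycle when $\lambda=(1-\eta)d$ and $d$ exceeds a large power of $\eta^{-1}\log n$; see also \cite{Mu}.

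Our main result improves both the conclusion and the hypothesis of Theorem~\ref{thm:old}. It gives exactly Kotzig's bound, and the spectral gap it needs is polylogarithmic in $d$, however large $n$ may be.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ with the following property. If $d\ge d_0$, $n$ is even, and $G$ is an $(n,d,\lambda)$-graph with
\[\lambda\le d-(\log_2d)^{100},\]
then $G$ decomposes into $\lceil\log_2(d+1)\rceil$ regular bipartite spanning subgraphs.
\end{theorem}

Applying K\H onig's edge-coloring theorem to each subgraph gives the following.

\begin{corollary}\label{cor:main}
Every graph satisfying the hypotheses of Theorem~\ref{thm:main} has a $1$-factorization.
\end{corollary}

The number $k=\lceil\log_2(d+1)\rceil$ cannot be reduced, as $K_{d+1}$ shows for odd $d$. There are also arbitrarily large examples whenever $d\ge2^{k-1}+2(\log_2d)^{100}$. Take the Cartesian product of $K_{2^{k-1}+1}$ and an $(n',d',d'/2)$-graph with $n'$ even and $d'=d-2^{k-1}$. It satisfies our hypotheses, and its chromatic number exceeds $2^{k-1}$.

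Some gap is necessary even for Corollary~\ref{cor:main}. For even $d$, take two copies of $K_{d+1}$ minus a matching with $(d-2)/2$ edges, and join each vertex of degree $d-1$ to its copy. Every perfect matching uses one of the $d-2$ joining edges, so there is no $1$-factorization. The eigenvalues are $d$, $d-2+o(1)$, and others in $[-3,3]$. Thus the condition $\lambda\le d-1$ is not enough. We have not optimized the exponent $100$, and we do not know whether a sufficiently large constant gap suffices.

After fixing notation and outlining the argument, we gather our tools in Section~\ref{sec:prelim}. Section~\ref{sec:color} constructs a vertex coloring with several pseudorandom properties, and Section~\ref{sec:reg} turns any such coloring into a decomposition. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

\subsection{Notation}

From now on, $G=(V,E)$ satisfies the hypotheses of Theorem~\ref{thm:main} and $d$ is sufficiently large. All implicit constants are absolute. We set
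\[g=(\log_2d)^{100},\quad k=\lceil\log_2(d+1)\rceil,\quad Q=\{-1,1\}^k,\quad q=2^k,\quad \eps=k^{-1/4},\quad \zeta=k^{-2}.\]
Thus $d<q\le2d$ and $g=\Theta(k^{100})$. The elements of $Q$ are \emph{colors}, and $\gamma_I=\prod_{i\in I}\gamma_i$ for $\gamma\in Q$ and $I\subseteq[k]$. For a real- or vector-valued function $b$ on $V$, let $b(S)=\sum_{v\in S}b(v)$ and $Ab(v)=b(N(v))$. Functions are multiplied pointwise. The expression $a\pm b$ stands for a number in $[a-b,a+b]$.

An \emph{arc} is an ordered pair of adjacent vertices. We identify sets of edges, and functions on edges, with symmetric sets and functions of arcs. A function $F$ on arcs has \emph{row sums} $\deg F(u)=\sum_{w\in N(u)}F(u,w)$ and \emph{column sums} $\sum_{u\in N(w)}F(u,w)$. For a set $B$ of arcs and $S,T\subseteq V$, put
\[\partial_B(S,T)=\sum_{(u,w)\in B}|\one_S(u)-\one_T(w)|.\]
We write $\partial_{X,Y}$ when $B$ consists of the arcs from $X$ to $Y$, and $\partial=\partial_{V,V}$. So $\partial$ is the cut function of the bipartite double cover of $G$. We call $B$ \emph{$\eta$-thin} if $\partial_B(S,T)\le\eta\,\partial(S,T)$ for all $S,T$.

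Finally, $\Pi(S)$ is the set of paths $(u,w,u')$ with $u\in S$ and $u'\notin S$. We write $P(S)=|\Pi(S)|$, and $P_w(S)=|N(w)\cap S|\,|N(w)\setminus S|$ for the number of these paths with middle vertex $w$.

\subsection{Proof outline}

A proper coloring $c=(x_1,\dots,x_k)\colon V\to Q$ gives $k$ cuts that cover $E$. We want to assign each edge to a cut that it crosses so that every cut receives a regular graph. Since $q$ may equal $d+1$, there may be no spare colors. Since $G$ may have very sparse cuts, it is also not enough to control the colors in each neighborhood. The degree errors must be small compared with every cut of $G$, so that flows can correct them.

We divide $Q$ into small subcubes, called cells, and give the vertices independent random labels. Outside a small reserve $Z$, every vertex receives a color from the cell of its label. Its color therefore agrees with its label in almost all coordinates. We prove a sampling lemma which shows that the labels behave typically on all cuts simultaneously. It splits the paths of length two into sparse families and applies the local lemma to connected sets within each family. The use of the local lemma on connected sets comes from \cite{FM,BL,BST}.

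We choose the colors by repeated random trials, as in \cite{Jo}. The spectral gap forces many non-edges into each neighborhood, and these yield repeated colors by an argument of Molloy and Reed \cite{MR} (see also \cite{EPS}). Our process is invariant under a large group of permutations of the colors, so the colors left free at a vertex are evenly distributed. This lets us recolor a few vertices of $Z$ at a time until all $k$ cuts are balanced.

Finally, we spread each edge fractionally over the cuts that it crosses, correct the degrees, and round. Two ideas here come from earlier work on this problem. Ferber and Jain \cite{FJ} use bisections of which each edge crosses about half. The authors of \cite{FFMYZ} correct degrees with edges that cross two bisections, after equalizing the edge counts on the two sides of the first.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}

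Besides Chernoff's bounds, we use the following consequence of Freedman's inequality \cite{Fr}.

\begin{theorem}\label{thm:freedman}
Let $X_1,\dots,X_r$ be adapted to a filtration $(\mathcal F_i)$. Suppose that $|X_i|\le b$ for all $i$ and that $\sum_i\mathbb E[X_i^2\mid\mathcal F_{i-1}]\le v$ always holds. Then, for $t>0$,
\[\mathbb P\Big(\Big|\sum_i\big(X_i-\mathbb E[X_i\mid\mathcal F_{i-1}]\big)\Big|\ge t\Big)\le2\exp\Big(-\frac{t^2}{2v+2bt}\Big).\]
\end{theorem}

Sometimes our conditional estimates hold only until an unlikely event is revealed. We then stop the sequence at that time and add the probability of that event. An event is \emph{negligible} if its probability is $\exp(-\Omega(k^8))$. A union of $\exp(O(k^7))$ negligible events is negligible.

Call a nonempty set $T\subseteq V$ \emph{linked} if it is connected in the graph that joins vertices at distance at most two in $G$. Suppose that the vertices carry independent random variables. A \emph{local family} consists of one event $\cB_T$ for each linked set $T$, such that $\cB_T$ is determined by the variables within distance $k^5$ of $T$ and has probability $\exp(-\Omega(k^8|T|))$. Boundedly many local families can be merged into one.

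\begin{lemma}\label{lem:lll}
With positive probability, no event of a local family occurs.
\end{lemma}
\begin{proof}
By the asymmetric Lov\'asz Local Lemma \cite{AS}, it suffices to find numbers $a_T\in(0,1)$ with $\mathbb P(\cB_T)\le a_T\prod(1-a_{T'})$, where $T'$ ranges over the linked sets within distance $2k^5$ of $T$. Take $a_T=\exp(-k^7|T|)$. Each vertex is in at most $(ed^2)^s$ linked sets of size $s$, so
\[\sum a_{T'}\le|T|e^{O(k^6)}\sum_{s\ge1}(ed^2e^{-k^7})^s\le|T|.\]
The product is therefore at least $e^{-2|T|}$, which is enough.
\end{proof}

\subsection{Tools in graph theory}

We use the spectral hypothesis through the following standard estimates.

\begin{lemma}\label{lem:exp}
For all $S,T\subseteq V$, we have $e(S,V\setminus S)\ge g|S|(n-|S|)/n$ and
\begin{gather}
\partial(S,T)\ge\tfrac12(d-\lambda)\min\{|S|+|T|,\,2n-|S|-|T|\},\label{eq:exp}\\
\tfrac12dg\min\{|S|,n-|S|\}\le P(S)\le d\,\partial(S,T).\label{eq:paths}
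\end{gather}
\end{lemma}
\begin{proof}
Consider the Laplacian of $G$, the Laplacian of its double cover, and $d^2I-A^2$. Their second smallest eigenvalues are at least $g$, $d-\lambda$ and $dg$, respectively. Evaluating their quadratic forms at indicator vectors gives the three lower bounds. Also, the arcs into $w$ contribute at least $\min\{|N(w)\cap S|,|N(w)\setminus S|\}\ge P_w(S)/d$ to $\partial(S,T)$.
\end{proof}

For $\alpha,\beta\colon V\to\mathbb R$, let $\|\alpha,\beta\|$ be the least $\eta\ge0$ such that
\[|\alpha(S)-\beta(T)|\le\eta\,\partial(S,T)\qquad\text{for all }S,T\subseteq V,\]
or infinity if there is none. Write $\|b\|_+=\|b,b\|$ and $\|b\|_-=\|b,-b\|$. The triangle inequality holds, and $\|\alpha,\beta\|=\|\beta,\alpha\|$. We record three further properties.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} We have $\|\alpha\|_\infty\le d\|\alpha,\beta\|$, and
\[\max\{\|\alpha+\beta\|_+,\|\alpha-\beta\|_-\}\le2\|\alpha,\beta\|\le\|\alpha+\beta\|_++\|\alpha-\beta\|_-.\]
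\item\label{N2} If $F$ has row sums $\alpha$ and column sums $\beta$, then
\[\alpha(S)-\beta(T)=\sum_{(u,w)}F(u,w)(\one_S(u)-\one_T(w)),\]
so $\|\alpha,\beta\|\le\|F\|_\infty$. In particular, $\|\deg F\|_+\le\|F\|_\infty$ for symmetric $F$, and $\|\deg F\|_-\le\|F\|_\infty$ for antisymmetric $F$.
\item\label{N3} If $\alpha(V)=\beta(V)$, then $\|\alpha,\beta\|\le2\max\{\|\alpha\|_\infty,\|\beta\|_\infty\}/(d-\lambda)$, by \eqref{eq:exp}.
\end{enumerate}

The next statement combines Gale's feasibility theorem \cite{Ga} with the integrality theorem for flows.

\begin{theorem}\label{thm:flow}
Let $H$ be a bipartite graph with parts $X,Y$, let $b\colon X\cup Y\to\mathbb R$, and let $\kappa>0$. Suppose that
\[|b(S)-b(T)|\le\kappa\big(e_H(S,Y\setminus T)+e_H(X\setminus S,T)\big)\]
for all $S\subseteq X$ and $T\subseteq Y$. Then $b=\deg F$ for some $F\colon E(H)\to[-\kappa,\kappa]$. Moreover, if a weighting $E(H)\to[0,1]$ has integer degrees, then some spanning subgraph of $H$ has the same degrees.
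\end{theorem}

We also need a version of the rounding argument of Beck and Fiala \cite{BF}.

\begin{lemma}\label{lem:round}
Let $E'$ be a finite set with weights $\phi_j(e)\ge0$ satisfying $\sum_{j=1}^k\phi_j(e)=1$ for every $e\in E'$. Let $\mathcal S$ be a family of subsets of $E'\times[k]$ covering each element at most three times. The weights can be rounded to $0$ or $1$, keeping zero weights and each sum $\sum_j\phi_j(e)$ unchanged, so that the total weight of each member of $\mathcal S$ changes by at most $6$.
\end{lemma}
\begin{proof}
Suppose that $r>0$ weights are not integers. They belong to at most $r/2$ elements $e$, and fewer than $r/2$ members of $\mathcal S$ contain more than six of them. We can therefore move these $r$ weights along a line, preserving all the corresponding sums, until one reaches $0$ or $1$. Repeat this. The weight of a member of $\mathcal S$ starts to change only when it has at most six non-integer weights left.
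\end{proof}

\section{Good colorings via random trials}\label{sec:color}

Let $c=(x_1,\dots,x_k)\colon V\to Q$, and write $x_I(v)=c(v)_I$. An edge \emph{crosses} $j$ if its ends differ in $x_j$. It is \emph{typical} if it crosses $(1\pm\eps)k/2$ coordinates. An \emph{opposite pair} is a pair of vertex sets of the form
\[X=\{x_i=a,\ x_j=b\},\qquad Y=\{x_i=-a,\ x_j=-b\}\qquad(i\ne j,\ a,b\in\{-1,1\}).\]
The goal of this section is to find a coloring of the following kind.

\begin{definition}
A proper coloring $c\colon V\to Q$ is \emph{good} if:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\|Ax_j\|_-\le\eps$ for every $j$;
\item\label{G2} $\|x_IAx_J,\,x_JAx_I\|\le\eps$ whenever $1\le|I|,|J|\le3$;
\item\label{G3} the set of atypical edges is $(\eps/k)$-thin;
\item\label{G4} for every opposite pair $(X,Y)$ and all $S\subseteq X$, $T\subseteq Y$, there are $S',T'\subseteq V$ with $S'\cap X=S$, $T'\cap Y=T$ and $\partial(S',T')\le2500\,\partial_{X,Y}(S,T)$.
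\end{enumerate}
\end{definition}

Nearly complete graphs can be treated directly.

\begin{lemma}\label{lem:dense}
If $n<d+g$, then $G$ has a good coloring.
\end{lemma}
\begin{proof}
The complement of $G$ is $(n-1-d)$-regular, so we may take $\lambda=g$. If $n\le q$, choose $n/2$ of the pairs $\{\gamma,-\gamma\}$ uniformly at random and use each chosen color once. If $n>q$, use every color once, except for $(n-q)/2$ pairs $\{\gamma,-\gamma\}$ whose colors are used twice. This can be done properly, because the complement is then regular of positive degree and has a matching of size at least $n/4>n-q$.

In both cases $x_j(V)=0$. We may also assume that $|x_I(V)|\le d^{2/3}$ for $1\le|I|\le3$, by Chebyshev's inequality in the first case. A neighborhood omits fewer than $g$ vertices, so $\|Ax_I\|_\infty\le2d^{2/3}$. Now \ref{N3} gives \ref{G1} and \ref{G2}. Each vertex is in at most $4qe^{-\eps^2k/2}\le\zeta d$ atypical edges. By \eqref{eq:exp} these edges form a $4\zeta$-thin set, which gives \ref{G3}.

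For \ref{G4}, we have $|X|=|Y|\ge d/5$. By taking complements, we may assume that $r:=|S|+|T|\le|X|$. Then
\[\partial_{X,Y}(S,T)\ge r|X|-2|S||T|-gr\ge dr/20\ge\partial(S,T)/20,\]
so we can take $S'=S$ and $T'=T$.
\end{proof}

For the rest of this section, assume that $n\ge d+g$. Put $s(v)=e(N(v),V\setminus N(v))/d$. The number of non-adjacent pairs in $N(v)$ is $d(s(v)-1)/2$, and
\begin{equation}\label{eq:sparse}
s(v)\ge g/3.
\end{equation}
For $n\ge3d/2$ this follows from Lemma~\ref{lem:exp}. For smaller $n$, each of the $n-d\ge g$ vertices outside $N(v)$ has at least $d/2$ neighbors in $N(v)$.

\subsection{Sampling all cuts at once}

Suppose that the vertices have independent random labels. A \emph{test} assigns to each path $\pi=(u,w,u')$ a random variable $\xi(\pi)\in[-1,1]$ with two properties. It is determined by the labels of $u,w,u'$, and its conditional expectation given the labels of $u,u'$ always lies in $[-\zeta,\zeta]$. The test is \emph{passed} if
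\[\Big|\sum_{\pi\in\Pi(S)}\xi(\pi)\Big|\le3\zeta P(S)\qquad\text{for every }S\subseteq V.\]

\begin{lemma}\label{lem:tests}
For any collection of at most $d$ tests, there is a local family such that all the tests are passed whenever none of its events occurs.
\end{lemma}
\begin{proof}
Add to the collection the tests obtained by reversing all paths. By Lemma~\ref{lem:lll}, applied to a uniformly random partition, $V$ can be split into $d$ classes, each meeting every neighborhood in at most $k^8$ vertices. Coloring each class greedily refines this to a partition into independent sets $U_1,\dots,U_r$, where $r\le2dk^8$. Fix this partition.

For $T\subseteq U_i\cup U_j$, let $\Pi_{ij}(T)$ consist of the paths in $\Pi(T)$ that start in $U_i$ and end in $U_j$. Consider the inequality
\begin{equation}\label{eq:test}
\Big|\sum_{\pi\in\Pi_{ij}(T)}\xi(\pi)\Big|\le2\zeta|\Pi_{ij}(T)|+k^{26}|T|.
\end{equation}
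The middle vertices of these paths lie outside $U_i\cup U_j$, and each is the middle of at most $k^{16}$ of them. Condition on the labels in $U_i\cup U_j$ and group the terms by their middle vertex. The groups are then independent. Theorem~\ref{thm:freedman}, with $b=k^{16}$, $v=k^{16}|\Pi_{ij}(T)|$ and $t=\zeta|\Pi_{ij}(T)|+k^{26}|T|$, shows that \eqref{eq:test} fails with probability at most $2\exp(-k^8|T|/4)$. For linked $T$, let $\cB_T$ be the event that it fails for some test and some $i,j$ with $T\subseteq U_i\cup U_j$. These events form a local family.

Suppose that none occurs. For any $T\subseteq U_i\cup U_j$, the set $\Pi_{ij}(T)$ is the disjoint union of the sets $\Pi_{ij}(T')$ over the maximal linked subsets $T'$ of $T$. Hence \eqref{eq:test} holds for all $T$. Given $S$, sum it over all $i,j$ with $T=S\cap(U_i\cup U_j)$. This gives the bound $2\zeta P(S)+4dk^{34}|S|$, which is at most $3\zeta P(S)$ by \eqref{eq:paths} if $|S|\le n/2$. For larger $S$, use the reversed test and $V\setminus S$.
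\end{proof}

\subsection{Reserve vertices, cells and labels}\label{sec:setup}

Put $\Delta_t=0.9^t\zeta d$. Let $t_0$ and $t_1$ be the first indices with $\Delta_{t_0}\le k^{38}$ and $\Delta_{t_1}\le k^{24}$. Both are $O(k)$.

\begin{lemma}\label{lem:reserve}
There are vertex sets $Z=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_{t_1}$ such that:
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} $|N(v)\cap Z_t|=(1\pm0.001)\Delta_t$ for all $v$ and $t$;
\item\label{Z2} $\sum_{z\in Z}P_z(S)\le3\zeta P(S)$ for all $S$;
\item\label{Z3} for every $v$, at most a quarter of the non-adjacent pairs in $N(v)$ meet $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each vertex an independent uniform value in $[0,1]$, and let $Z_t$ consist of those with value at most $\Delta_t/d$. A failure of \ref{Z1} at a given vertex is negligible. Property \ref{Z2} says that the test $\one[w\in Z]$ is passed. The count in \ref{Z3} is at most $\sum_{u\in N(v)\cap Z}a_u$, where $a_u\le d$ counts the non-adjacent pairs in $N(v)$ containing $u$. This sum has mean $\zeta d(s(v)-1)$. By Theorem~\ref{thm:freedman}, \ref{Z3} fails at $v$ with probability $e^{-\Omega(s(v))}$, which is negligible by \eqref{eq:sparse}. Apply Lemmas~\ref{lem:tests} and~\ref{lem:lll}.
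\end{proof}

Fix these sets. The vertices of $W=Z_{t_1}$ will make the cuts exactly balanced at the end. By \ref{Z1} and double counting, $|W|\ge0.8k^{24}n/d$. Split $W$ into sets $W_1,\dots,W_k$ of size at least $k^{23}n/(2d)$. Give each vertex of $W_j$ two \emph{twin colors} that differ only in coordinate $j$, so that adjacent vertices of $W$ receive disjoint pairs. Since $\chi(G[W])=O(k^{24})$, this can be done with $O(k^{25})$ colors in total.

Next let $a=\lceil\frac12\log_2k\rceil$, $m=\lceil12\log_2k\rceil$ and $D=2^m=\Theta(k^{12})$. Associate pairwise disjoint $m$-subsets of $\{a+1,\dots,k\}$ with the $2^a$ possible values of the first $a$ coordinates. The \emph{cell} of $\gamma\in Q$ is obtained by varying the $m$ coordinates associated with $(\gamma_1,\dots,\gamma_a)$. The cells partition $Q$ into subcubes of size $D$. The union $\Gamma_j$ of the cells in which coordinate $j$ varies satisfies $|\Gamma_j|\le k^{-1/2}q$. Let $Q'$ be the union of the cells containing no twin color, and put $q'=|Q'|=q-O(k^{37})$.

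A \emph{labeling} is a map $\ell\colon V\to Q'$, and we write $\ell_I(v)=\ell(v)_I$. A coloring \emph{follows} $\ell$ if the color of every $v\notin Z$ is in the cell of $\ell(v)$. Such a coloring agrees with $\ell$ in the coordinates from $J$ at every vertex outside
\[Z^J=Z\cup\{v:\ell(v)\in\Gamma_j\text{ for some }j\in J\}.\]
A \emph{quadrant} is a subcube $\Gamma\subseteq Q$ given by fixing a set $J$ of two coordinates. For a quadrant, put $V_\Gamma=\{v\notin Z^J:\ell(v)\in\Gamma\}$. Two colors form an \emph{unusual} pair if their Hamming distance is not $k/2\pm k^{2/3}$. Each color is in at most $2q\exp(-2k^{1/3})$ unusual pairs.

We call $\ell$ \emph{mixing} if it has the following two properties.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Every vertex has $(|\Gamma|/q\pm\zeta)d$ neighbors with label in $\Gamma$, whenever $\Gamma$ is a subcube with at most three fixed coordinates, a set $\Gamma_j$, or the set of colors forming an unusual pair with a given color.
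\item\label{M2} The following tests, written as functions of $(u,w,u')$, are passed:
\begin{enumerate}[label=(\alph*)]
\item $\frac12(\ell_I(u)-\ell_I(u'))\ell_J(w)$, for $1\le|I|,|J|\le3$;
\item $\one[\ell(u),\ell(w)\text{ are unusual}]$ and $\one[\ell(u'),\ell(w)\text{ are unusual}]$;
\item $\one[\ell(w)\in\Gamma]-|\Gamma|/q$, where $\Gamma$ is a quadrant or a set $\Gamma_j$;
\item $(\one[\ell(w)\in\Gamma]-\frac14)\,\one[u,u'\in V_{-\Gamma}]$, where $\Gamma$ is a quadrant.
\end{enumerate}
\end{enumerate}
For independent uniform labels from $Q'$, these $O(k^6)$ functions are indeed tests, and a failure of \ref{M1} at a given vertex is negligible. By Lemma~\ref{lem:tests}, such a labeling is mixing unless an event of a certain local family occurs.

\begin{lemma}\label{lem:mixing}
Every coloring $c\colon V\to Q$ that follows a mixing labeling satisfies \ref{G2}--\ref{G4}.
\end{lemma}
\begin{proof}
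Let $1\le|J|\le3$. Properties \ref{Z1}, \ref{Z2}, \ref{M1} and test (c) give
\begin{equation}\label{eq:ZJ}
|N(v)\cap Z^J|=O(k^{-1/2}d),\qquad\sum_{w\in Z^J}P_w(S)=O(k^{-1/2})P(S).
\end{equation}
Together with \ref{M1}, this shows that $\|A\ell_J\|_\infty$ and $\|Ax_J\|_\infty$ are $O(k^{-1/2}d)$.

Suppose that all column sums of a function $F$ on arcs have absolute value at most $\eta d$. Put $h(w)=|N(w)\cap S|/d$, so that $d\sum_w|h(w)-\one_T(w)|=\partial(S,T)$. Replacing $\one_T(w)$ by $h(w)$ gives
\begin{equation}\label{eq:star}
\sum_{(u,w)}F(u,w)(\one_S(u)-\one_T(w))=\frac1d\sum_{(u,w,u')\in\Pi(S)}\big(F(u,w)-F(u',w)\big)\pm\eta\,\partial(S,T).
\end{equation}
If $F\ge0$, the same replacement gives
\begin{equation}\label{eq:starabs}
\sum_{(u,w)}F(u,w)|\one_S(u)-\one_T(w)|\le\frac1d\sum_{(u,w,u')\in\Pi(S)}\big(F(u,w)+F(u',w)\big)+\eta\,\partial(S,T).
\end{equation}
We use both together with $P(S)\le d\,\partial(S,T)$.

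\emph{Property \ref{G2}.} The functions $x_IAx_J$ and $x_JAx_I$ are the row and column sums of
\[x_I(u)x_J(w)=\ell_I(u)\ell_J(w)+x_I(u)(x_J-\ell_J)(w)+(x_I-\ell_I)(u)\ell_J(w).\]
The first two terms have column sums $O(k^{-1/2}d)$. For each of them, \eqref{eq:star} is $O(k^{-1/2})\partial(S,T)$. For the first term this follows from test (a). For the second it follows from \eqref{eq:ZJ}, since the term vanishes unless $w\in Z^J$. The third term is treated like the second, with rows and columns exchanged. Now use \ref{N2}.

\emph{Property \ref{G3}.} Outside $Z$, a color and its label differ in at most $m$ coordinates. So an atypical edge that avoids $Z$ has an unusual pair of labels. By \ref{M1}, test (b) and \eqref{eq:starabs}, the arcs with unusual labels form an $O(\zeta)$-thin set. If $(u,z)$ is atypical and $z\in Z$, then either $u\in Z$ or $\ell(u),c(z)$ are unusual. Each $z$ therefore receives $O(\zeta d)$ such arcs, and they form an $O(\zeta)$-thin set by \eqref{eq:starabs} and \ref{Z2}. By symmetry, so do their reverses. Since $\zeta=o(\eps/k)$, this proves \ref{G3}.

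\emph{Property \ref{G4}.} Write $X=c^{-1}(\Gamma)$ for a quadrant $\Gamma$, and put $X_0=V_\Gamma\subseteq X$ and $Y_0=V_{-\Gamma}\subseteq Y$. Every vertex has at least $d/5$ neighbors in each of $X_0,Y_0$. Extend $S$ to $S'$ by adding each $u\notin X$ for which most of $N(u)\cap Y_0$ lies in $T$. Then extend $T$ to $T'$ by adding each $w\notin Y$ for which most of $N(w)$ lies in $S'$. All cut functions below are evaluated at $(S',T')$.

If $\one_{T'}(w)$ is a majority value of $\one_{S'}$ on $N(w)$, then $\partial_{V,\{w\}}\le2P_w(S')/d$. If both values occur at least $d/10$ times on $N(w)$, then $\partial_{V,\{w\}}\le d\le12P_w(S')/d$. In the remaining case $w\in Y$ and $\partial_{X,\{w\}}\ge d/10$. Moreover, test (c) and \eqref{eq:ZJ} give $P(S')\le5\sum_{w\in Y_0}P_w(S')\le5d\,\partial_{V,Y_0}$. Hence
\begin{equation}\label{eq:extend}
\partial\le12P(S')/d+10\,\partial_{X,Y}\le60\,\partial_{V\setminus X,Y_0}+70\,\partial_{X,Y}.
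\end{equation}
Let $P'_u$ count the paths in $\Pi(T')$ with middle vertex $u$ and both ends in $Y_0$. We always have $P'_u\le d\,\partial_{\{u\},Y_0}$. For $u\notin X$, the majority rule also gives $\partial_{\{u\},Y_0}\le10P'_u/d$. By test (d) and \eqref{eq:ZJ},
\[\partial_{V\setminus X,Y_0}\le\frac{10}d\sum_{u\in V}P'_u\le\frac{40}d\sum_{u\in X_0}P'_u+O(k^{-1/2})\frac{P(T')}d\le40\,\partial_{X,Y}+O(k^{-1/2})\partial.\]
Substituting in \eqref{eq:extend} gives $(1-o(1))\partial\le2470\,\partial_{X,Y}$.
\end{proof}

\subsection{Choosing the colors}

Until the end of this section, the value $c(v)$ of a vertex $v\in W$ is provisionally the average of its twin colors. A color is \emph{free} at a vertex if it lies in $Q'$ and no neighbor has that color. Put $Z'=Z\setminus W$.

\begin{lemma}\label{lem:trials}
There is a proper coloring $c\colon V\setminus W\to Q'$ that follows a mixing labeling and satisfies the following for every $v\in V$, where $f(v)$ is the number of colors free at $v$:
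\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $f(v)=\Omega(k^{96})$ and $Af(v)\le k^5df(v)$;
\item\label{L2} all coordinates of $Ac(v)$, and of the sum of the colors free at $v$, are $O(k^{-30}f(v))$;
\item\label{L3} $|x_I(N(v)\cap Z')|=O(k^{-30}d)$ for $1\le|I|\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose independent uniform labels from $Q'$, and fix an ordering of $V$. The \emph{cell of a vertex} is the cell of its label. In each round below, certain uncolored vertices \emph{try} a uniformly random color from a specified set of free colors, doing nothing if that set is empty. A vertex keeps the color unless an earlier neighbor tried it in the same round.
\begin{description}
\item[Phase 1.] There are $k^4$ rounds. In each, every vertex outside $Z$ is \emph{awake} independently with probability $p=\zeta/10$. Each awake uncolored vertex tries a free color from its cell.
\item[Phase 2.] In round $t=1,\dots,t_0$, each uncolored vertex of $Z\setminus Z_t$ tries a free color outside the cells of its uncolored neighbors in $V\setminus Z$.
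\end{description}
The outcome on $N(v)$ is determined by the random choices within distance $k^5$ of $v$. We show that, for a fixed $v$, each of the following four statements fails with negligible probability.

\smallskip
\emph{(i) For each cell, at most $(1-\zeta/2)D$ vertices of $N(v)\setminus Z$ have that cell. Fewer than $k^6$ vertices of $N(v)\setminus Z$ are uncolored after Phase 1.}

The first count has mean at most $(1-0.9\zeta)D$ by \ref{Z1}, and $\zeta^2D\ge k^8$, so Chernoff's bounds apply. Similarly, except with negligible probability, at most $2pD$ of the counted vertices are awake in any one round. Reveal all labels and awake times, and suppose that these two bounds hold at every neighbor of $v$. Whenever such a neighbor tries a color in Phase 1, it has at least $\zeta D/2$ choices, of which at most $\zeta D/5$ were tried by earlier neighbors. It thus succeeds with conditional probability at least $1/2$. A given set of $k^6$ vertices in $N(v)\setminus Z$ is awake at least $k^8/20$ times in total, except with negligible probability. In that case it stays entirely uncolored with probability at most $2^{-k^8/20}$. There are only $\exp(O(k^7))$ such sets.

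\smallskip
\emph{(ii) After Phase 2, only $O(k^{38})$ neighbors of $v$ lack a color from $Q'$, and at most $k^{14}$ have their color in any one cell.}

If (i) holds at $z$, then in round $t$ the number of choices for $z$ is at least
\[q'-(d-0.999\Delta_t)-k^6D\ge0.99\Delta_t.\]
We claim that a given vertex $u$ has at most $\Delta_t/4$ neighbors trying a color in round $t$, except with negligible probability. For $t=1$ this follows from \ref{Z1}. Suppose that the bound for round $t$, and (i), hold at $u$ and all its neighbors. Expose the trials in order. Each trying neighbor of $u$ fails with conditional probability at most $0.26$, so at most $0.07\Delta_t$ fail, except with negligible probability. By \ref{Z1}, at most $0.11\Delta_t$ neighbors start trying in the next round. The total is less than $\Delta_{t+1}/4$. A union bound over the rounds and the $\exp(O(k^2))$ vertices within distance $t_0+1$ proves the claim.

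The first part of (ii) follows from the claim for $t=t_0$, together with (i) and \ref{Z1}. For the second, the number of neighbors of $v$ that try a color from a given cell in round $t$ has conditional mean at most $D/3$. So it is at most $D$, except with negligible probability. With (i), this gives a total of at most $(t_0+1)D\le k^{14}$.

\smallskip
\emph{(iii) At least $\Omega(k^{-4}s(v))$ colors appear more than once on $N(v)$.}

In the first round of Phase 1, the awake vertices try independent uniform colors from $Q'$. Reveal the set $T_\gamma$ of vertices trying $\gamma$, one color at a time. At each step, the vertices outside $Z$ that have not yet been revealed belong to $T_\gamma$ independently, with probability between $p/q'$ and $2p/q'$. As in the proof of \ref{Z3}, the awake vertices meet at most a quarter of the non-adjacent pairs in $N(v)$, except with negligible probability. As long as the revealed vertices obey this bound, there are $\Omega(ds(v))$ non-adjacent pairs $\{u,u'\}\subseteq N(v)\setminus Z$ of unrevealed vertices. For these pairs the events
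\[T_\gamma\cap\big(N(v)\cup N(u)\cup N(u')\big)=\{u,u'\}\]
are disjoint, and each has conditional probability $\Omega(p^2/d^2)$. If one occurs, both $u$ and $u'$ keep $\gamma$. So each of the $q'$ steps produces a repeated color with conditional probability $\Omega(k^{-4}s(v)/d)$. Comparison with a binomial variable and \eqref{eq:sparse} prove (iii).

\smallskip
After Phase 2, define three functions on $Q'$. Let $\nu_1$ be the indicator of the colors free at $v$. Let $\nu_2(\gamma)$ count the occurrences of $\gamma$ on $N(v)$ beyond the first. Let $\nu_3(\gamma)$ count its occurrences on $N(v)\cap Z'$.

\emph{(iv) For $\nu\in\{\nu_1,\nu_2,\nu_3\}$ and $1\le|I|\le2$, we have $|\sum_\gamma\nu(\gamma)\gamma_I|\le2k^{-30}\nu(Q')+k^{66}$.}

Let $\sigma$ be an independent uniform element of the group of permutations of $Q'$ that map cells to cells. Applying $\sigma$ to all labels and tried colors does not change the distribution of the process. By (ii), it therefore suffices to fix a function $\nu\colon Q'\to\mathbb Z_{\ge0}$ of total weight at most $k^{14}$ on each cell, and to bound $\sum_\gamma\nu(\gamma)(\sigma\gamma)_I$. Its mean is $O(k^{37}/d)\nu(Q')$. Reveal $\sigma$ on the cells meeting the support of $\nu$, one at a time; there are at most $\nu(Q')$ of them. Two outcomes of a step are related by a permutation supported on at most two target cells that have not been used before. Composing with this permutation changes the sum by at most $4k^{14}$, which therefore bounds the increments of the Doob martingale. Theorem~\ref{thm:freedman}, with $b=4k^{14}$, $v=b^2\nu(Q')$ and $t=k^{-30}\nu(Q')+k^{66}$, proves (iv).

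\smallskip
By Lemma~\ref{lem:lll}, there is an outcome in which $\ell$ is mixing and (i)--(iv) hold at every vertex. Fix it. Color the remaining vertices outside $Z$ greedily within their cells. This is possible by (i), since their neighbors in $Z$ have avoided these cells. By (iii), however the coloring is extended, the number of colors free at $v$ is at least
\[q'-d+\Omega(k^{-4}s(v))=\Omega(k^{-4}s(v)).\]
So the rest of $Z'$ can be colored greedily too, and in the end $f(v)=\Omega(k^{-4}s(v))=\Omega(k^{96})$.

A color that is free at $u$ but not at $v$ appears on $N(v)\setminus N(u)$. Summing over $u\in N(v)$ gives $Af(v)\le d(f(v)+s(v))\le k^5df(v)$, which proves \ref{L1}.

The greedy steps affect $O(k^{38})$ vertices in each neighborhood. Thus $\nu_1(Q')=f(v)+O(k^{38})$, and $\nu_2(Q')\le d-q'+\nu_1(Q')=O(f(v))$. After Phase 2, a color $\gamma\in Q'$ occurs $1+\nu_2(\gamma)-\nu_1(\gamma)$ times on $N(v)$, and all coordinates of $\sum_{\gamma\in Q'}\gamma$ are $O(k^{37})$. Since $k^{66}=O(k^{-30}f(v))$, statement (iv) gives \ref{L2} and \ref{L3}.
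\end{proof}

\subsection{Balancing the cuts}

\begin{lemma}\label{lem:balance}
Let $c$ be as in Lemma~\ref{lem:trials}. We can recolor vertices of $Z'$, and choose a twin color for each vertex of $W$, to obtain a proper coloring satisfying \ref{G1}.
\end{lemma}
\begin{proof}
Keep the function $f$ from Lemma~\ref{lem:trials} fixed, and put $\theta_i=2^{-i}k^{-28}$. We perform $k$ rounds of recoloring in $Z'$. After $i$ rounds, the current coloring $c$ will be proper and have the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} We have $Ac=\rho+\delta+\deg\Phi$, where $\rho,\delta\colon V\to\mathbb R^k$, the function $\Phi$ from arcs to $\mathbb R^k$ is antisymmetric, and
\[\|\rho(v)\|_\infty\le\theta_if(v),\qquad\|\delta(v)\|_\infty\le ik^{21},\qquad\|\Phi\|_\infty\le ik^{-2}.\]
\item\label{B2} At most $\sum_{h=0}^{i-1}(6k^{13}\theta_hf(v)+k^8)=O(k^{-15}f(v))$ neighbors of any vertex $v$ have been recolored.
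\end{enumerate}
For $i=0$, take $\rho=Ac$ and use \ref{L2}.

Suppose that $i<k$ rounds are complete. Put $n_v=|N(v)\cap Z'|\ge0.9\zeta d$. By \ref{L2} and \ref{B2}, there are currently $(1+o(1))f(v)$ free colors at $v$, and all coordinates of their average are $O(k^{-15})$. By \ref{L3} and \ref{B2},
\begin{equation}\label{eq:moments}
|x_I(N(v)\cap Z')|=O(k^{-13}n_v)\qquad(1\le|I|\le2).
\end{equation}
For an arc $(v,z)$ with $z\in Z'$, define
\[p(v,z)=\frac{\|\rho(v)\|_1+\langle\rho(v),c(z)\rangle}{dn_v}\in\Big[0,\frac{3k^3\theta_if(v)}{d^2}\Big].\]
Set $p(v,z)=0$ on the other arcs, and let $p(z)=\sum_{v\in N(z)}p(v,z)$. Two applications of \ref{L1} give
\begin{equation}\label{eq:rates}
p(z)\le3k^8\theta_if(z)/d\le6k^{-20},\qquad Ap(v)\le3k^{13}\theta_if(v).
\end{equation}
Independently, each $z$ proposes a uniformly random free color with probability $p(z)$. It adopts that color unless an earlier neighbor proposed the same one. The resulting coloring $c'$ is proper.

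By \eqref{eq:rates}, a given vertex $v$ has at most $6k^{13}\theta_if(v)+k^8$ proposing neighbors, except with negligible probability. Expose the proposals in order. While this bound holds at $z$, the earlier proposals block an $O(k^{-15})$ fraction of the colors free at $z$. The conditional mean of $c'(z)-c(z)$ is then, coordinatewise,
\[y(z)+O(k^{-15}p(z)),\qquad\text{where }y(z)=-p(z)c(z).\]
The conditional second moment of each coordinate is at most $4p(z)$. Apply Theorem~\ref{thm:freedman} to the sum over $z\in N(v)$, with $t=\theta_if(v)/8+k^{21}$. By \eqref{eq:rates}, except with negligible probability,
\begin{equation}\label{eq:noise}
\|Ac'(v)-Ac(v)-Ay(v)\|_\infty\le\theta_if(v)/4+k^{21}.
\end{equation}
By Lemma~\ref{lem:lll}, we can choose $c'$ so that \eqref{eq:noise} and the bound on proposing neighbors hold everywhere. This preserves \ref{B2}.

Put $\Psi(v,z)=d\,p(v,z)c(z)$, so that $dy(v)=-\sum_{u\in N(v)}\Psi(u,v)$. Then
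\[Ay(v)=-\deg\Psi(v)+\sum_{u\in N(v)}\big(y(u)-y(v)+\Psi(v,u)-\Psi(u,v)\big).\]
The summand is antisymmetric and has size $O(k^{-20})$; we add it to $\Phi$. By \eqref{eq:moments}, coordinatewise,
\[\deg\Psi(v)=\frac1{n_v}\sum_{z\in N(v)\cap Z'}\big(\|\rho(v)\|_1+\langle\rho(v),c(z)\rangle\big)c(z)=\rho(v)+O(k^{-12}\theta_if(v)).\]
With the new $\Phi$, all coordinates of $(Ac'-\delta-\deg\Phi)(v)$ therefore have absolute value at most $\theta_if(v)/2+k^{21}$. Split this vector between a new $\rho(v)$ and an increment of $\delta(v)$. This establishes \ref{B1} for $i+1$.

After $k$ rounds, $\|\rho+\delta\|_\infty\le2k^{22}$. Summing \ref{B1} over $V$ gives $|x_j(V)|\le2k^{22}n/d\le|W_j|$. At present $x_j$ is zero on $W_j$ and is $1$ or $-1$ elsewhere. As $n$ is even, $x_j(V)\equiv|W_j|\pmod2$. We can thus choose the twin colors so that $x_j(V)=0$ for every $j$, and the resulting coloring is proper. Now $Ax_j-\deg\Phi_j$ is $O(k^{24})$ everywhere and sums to zero. By \ref{N2} and \ref{N3}, $\|Ax_j\|_-\le k^{-1}+O(k^{24}/g)\le\eps$.
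\end{proof}

\section{Regularization}\label{sec:reg}

In this section $c$ is any good coloring, and we no longer assume that $n\ge d+g$. Taking $S=T=V$ in \ref{G1} shows that $x_j(V)=0$. By \ref{G2} and \ref{N1}, $\|Ax_I\|_\infty\le\eps d$ for $1\le|I|\le3$. Consequently,
\begin{equation}\label{eq:types}
\text{each sign pattern on three given coordinates occurs at $(\tfrac18\pm\eps)d$ neighbors of each vertex.}
\end{equation}
For $j\ge2$, the two \emph{$j$-pairs} are the opposite pairs
\[X=\{x_j=1,\ x_1=\tau\},\qquad Y=\{x_j=-1,\ x_1=-\tau\}\qquad(\tau\in\{-1,1\}).\]
Their four sets partition $V$, and the two graphs $G[X,Y]$ consist of the edges that cross both $1$ and $j$. Also,
\begin{equation}\label{eq:XY}
\one_X+\one_Y=\tfrac12(1+\tau x_1x_j),\qquad\one_X-\one_Y=\tfrac12(x_j+\tau x_1).
\end{equation}

\subsection{Setting aside absorbers}

\begin{lemma}\label{lem:absorb}
There are disjoint $2k^{-3}$-thin edge sets $R_2,\dots,R_k$ such that every edge of $R_j$ crosses $1$ and $j$, and
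\[e_{R_j}(S,Y\setminus T)+e_{R_j}(X\setminus S,T)\ge k^2\min\{|S|+|T|,\,|X\setminus S|+|Y\setminus T|\}\]
for every $j$-pair $(X,Y)$ and all $S\subseteq X$, $T\subseteq Y$.
\end{lemma}
\begin{proof}
Partition $E$ uniformly at random into $E_1,\dots,E_{k^3}$, attaching the choice for each edge to one of its ends. Let $C$ be either the set of all arcs or the set of arcs from $X$ to $Y$ for some opposite pair. By Theorem~\ref{thm:freedman}, the estimate
\begin{equation}\label{eq:split}
\partial_{C\cap E_j}(S,T)=(1\pm\tfrac12)k^{-3}\partial_C(S,T)\pm k^8|S\cup T|
\end{equation}
fails with probability $\exp(-\Omega(k^8|S\cup T|))$. A set $U$ equals $S\cup T$ for $3^{|U|}$ pairs $(S,T)$. So Lemma~\ref{lem:lll} gives a partition satisfying \eqref{eq:split} for all $C,j$ whenever $S\cup T$ is linked. Adding over maximal linked subsets gives \eqref{eq:split} for all $S,T$.

Let $R_j$ consist of the edges of $E_j$ that cross $1$ and $j$. To check thinness, we may take complements and assume that $|S|+|T|\le n$; then \eqref{eq:split} and \eqref{eq:exp} suffice. For the lower bound, we may likewise assume that the minimum is $|S|+|T|$. Then \ref{G4} and \eqref{eq:exp} give $\partial_{X,Y}(S,T)\ge g(|S|+|T|)/5000$, and \eqref{eq:split} completes the proof.
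\end{proof}

Let $B$ consist of $R_2\cup\dots\cup R_k$ and all atypical edges. It is $O(\eps/k)$-thin, and in particular has maximum degree $O(\eps d/k)$. For $j\ge3$, let $G_j$ be the graph of edges outside $B$ that cross $2$ and $j$ but not $1$. By \eqref{eq:types}, it has minimum degree at least $d/10$.

\subsection{An exact fractional decomposition}

Put $\mu_1=\mu_2=\mu_3=\frac18$, and $\mu_j=\frac5{8(k-3)}$ for $j>3$. These numbers sum to $1$. Choose integers $r_j=\mu_jd\pm1$ with $\sum_jr_j=d$. They will be the degrees of our subgraphs.

\begin{lemma}\label{lem:frac}
There are functions $\phi_1,\dots,\phi_k\colon E\to[0,1]$ with $\sum_j\phi_j=1$ and $\deg\phi_j=r_j$ such that:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\phi_j=0$ on edges that do not cross $j$, and $\phi_j\ge\mu_j/4$ on edges outside $B$ that cross $j$;
\item\label{F2} $\phi_1=\phi_j=\frac12$ on $R_j$, for each $j\ge2$.
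\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Initial weights.} For an edge $uv$, write $z_i=x_i(u)x_i(v)$ and set
\[\omega_j=\mu_j(1-z_j)\quad(j\le3),\qquad\omega_j=\mu_j(1-z_j)\Big(1+\frac{z_1+z_2+z_3}5\Big)\quad(j>3).\]
If the edge crosses $j$, then $0.8\mu_j\le\omega_j\le3.2\mu_j$; otherwise $\omega_j=0$. Suppose that it crosses $h$ of the first three coordinates. Then $\omega_1+\omega_2+\omega_3=h/4$, and every other nonzero $\omega_j$ equals $\frac2{k-3}(1-h/4)$. Hence $\sum_j\omega_j=1+O(\eps)$ on typical edges.

Outside $B$, put $\phi_j=\omega_j/\sum_i\omega_i$. On the sets $R_j$, use the weights prescribed by \ref{F2}. Give each remaining edge weight $1$ in some coordinate that it crosses, which exists because $c$ is proper. We write $b_j=\deg\phi_j-r_j$ for the current errors, so $\sum_jb_j=0$. We claim that
\begin{equation}\label{eq:E1}
\|b_j\|_+,\ \|x_jb_j\|_-=O(\eps\mu_j)\qquad(1\le j\le k).
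\end{equation}
For $j>3$,
\[\frac{\deg\omega_j}{\mu_j}-d=-x_jAx_j+\frac15\sum_{i=1}^3\big(x_iAx_i-x_ix_jA(x_ix_j)\big).\]
Each term has $\|\cdot\|_+$ at most $\eps$ by \ref{G2}. Multiplying by $x_j$ gives
\[-Ax_j+\frac15\sum_{i=1}^3\big(x_ix_jAx_i-x_iA(x_ix_j)\big),\]
which has $\|\cdot\|_-=O(\eps)$ by \ref{G1}, \ref{G2} and \ref{N1}. For $j\le3$ the same holds, with the sums omitted.

The difference $F=\phi_j-\omega_j$ is supported on edges that cross $j$, so $F$ is symmetric and $x_j(u)F(u,v)$ is antisymmetric. It is $O(\eps\mu_j)$ outside $B$, and has absolute value at most $1$ on the $O(\eps\mu_j)$-thin set $B$. By the identity in \ref{N2}, it contributes $O(\eps\mu_j)$ to both norms in \eqref{eq:E1}. Replacing $\mu_jd$ by $r_j$ contributes $O(1/g)$ by \ref{N3}. This proves \eqref{eq:E1}.

From now on, $\phi_j$ will change by $O(\eps\mu_j)$ in total on each edge, and only on edges outside $B$ that cross $j$. Such changes preserve \eqref{eq:E1}, by \ref{N2}, and leave \ref{F1} and \ref{F2} valid.

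\smallskip
\emph{Separating the two $j$-pairs.} We next arrange that
\begin{equation}\label{eq:E2}
\|x_1b_j\|_-,\ \|x_1x_jb_j\|_+=O(\eps\mu_j)\qquad(2\le j\le k).
\end{equation}
Let $j\ge3$, and let $h\colon V\to\mathbb R$ satisfy $\|h\|_\infty=O(\eps\mu_jd)$. Put $a(u)=h(u)/\deg_{G_j}(u)$. To \emph{transfer $h$ from $j$}, subtract $(a(u)+a(v))/2$ from $\phi_j(uv)$ and add it to $\phi_2(uv)$, for every edge $uv$ of $G_j$. This subtracts $h+h'$ from $b_j$ and adds it to $b_2$, where
\[h'(u)=\tfrac12\sum_{v\in N_{G_j}(u)}(a(v)-a(u)).\]
Along an edge of $G_j$, the function $x_1$ keeps its sign, while $x_1x_2$ and $x_1x_j$ change sign. So \ref{N2} gives
\begin{equation}\label{eq:transfer}
\|x_1h'\|_-,\ \|x_1x_2h'\|_+,\ \|x_1x_jh'\|_+=O(\eps\mu_j).
\end{equation}
For each $j\ge3$, transfer $b_j$ from $j$; this is allowed by \eqref{eq:E1} and \ref{N1}. The total change in $\phi_2$ is $O(\eps)$. By \eqref{eq:transfer}, we now have \eqref{eq:E2} for all $j\ge3$.

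To treat $j=2$, let $\beta=x_1x_2b_2$, so that $\|\beta\|_\infty=O(\eps d)$. For an arc $(u,w)$, let $n(u,w)\ge d/5$ count the neighbors of $w$ that agree with $u$ in $x_2$ and $x_3$. The function $F(u,w)=\beta(w)/(4n(u,w))$ has size $O(\eps)$ and column sums $\beta$. Let $\alpha$ be its row sums. For $\psi\in\{x_2,x_2x_3\}$, the function $\psi(u)F(u,w)$ has row sums $\psi\alpha$ and column sums zero. By \ref{N1} and \ref{N2},
\[\|\alpha+\beta\|_+,\ \|x_2\alpha\|_-,\ \|x_2x_3\alpha\|_+=O(\eps).\]
Transfer $x_1x_2\alpha$ from $3$. Up to the errors in \eqref{eq:transfer}, this turns $x_1x_2b_2$ into $\alpha+\beta$, subtracts $x_2\alpha$ from $x_1b_3$, and subtracts $x_2x_3\alpha$ from $x_1x_3b_3$. Thus \eqref{eq:E2} still holds for $j\ge3$, and $\|x_1x_2b_2\|_+=O(\eps)$. Finally, $x_1b_2=-x_1b_1-\sum_{j\ge3}x_1b_j$, so $\|x_1b_2\|_-=O(\eps)$ as well. This establishes \eqref{eq:E2}.

\smallskip
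\emph{Removing the errors.} Let $j\ge2$ and let $(X,Y)$ be a $j$-pair. By \eqref{eq:XY}, \eqref{eq:E1}, \eqref{eq:E2} and \ref{N1}, we have $\|\one_Xb_j,\one_Yb_j\|=O(\eps\mu_j)$. Given $S\subseteq X$ and $T\subseteq Y$, take $S',T'$ from \ref{G4}. Then
\[|b_j(S)-b_j(T)|=|(\one_Xb_j)(S')-(\one_Yb_j)(T')|=O(\eps\mu_j)\,\partial(S',T').\]
On the other hand, the graph $H=G[X,Y]\setminus B$ satisfies
\[e_H(S,Y\setminus T)+e_H(X\setminus S,T)\ge\partial_{X,Y}(S,T)-\partial_B(S',T')\ge\partial(S',T')/5000.\]
Theorem~\ref{thm:flow} gives a weighting of $H$ of size $O(\eps\mu_j)$ whose degrees equal $b_j$ on $X\cup Y$. Subtract it from $\phi_j$ and add it to $\phi_1$. Do this for every $j\ge2$ and both $j$-pairs; the total change in $\phi_1$ is $O(\eps)$. Afterwards $b_2=\dots=b_k=0$, and hence $b_1=0$.
\end{proof}

\subsection{Rounding to a regular decomposition}

\begin{lemma}\label{lem:reg}
If $G$ has a good coloring, then it decomposes into $k$ regular bipartite spanning subgraphs.
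\end{lemma}
\begin{proof}
Take the weights from Lemma~\ref{lem:frac}. Let $E^+$ and $E^-$ be the sets of edges inside $\{x_1=1\}$ and $\{x_1=-1\}$. Since $x_1(V)=0$ and $\deg\phi_j$ is constant, $\phi_j(E^+)=\phi_j(E^-)$ for every $j$. In particular, $|E^+|=|E^-|$. Split each of $E^+,E^-$ into the edges that cross $2$ and those that do not.

Apply Lemma~\ref{lem:round} to the edges outside $R_2\cup\dots\cup R_k$. For each $j$, we control the weight of $\phi_j$ at each vertex and on each of the four edge sets just defined. Each weight is involved at most three times. We obtain a partition of these edges into graphs $H_1,\dots,H_k$, where all edges of $H_j$ cross $j$, and $|H_j\cap E^+|$ and $|H_j\cap E^-|$ differ by at most $24$.

For $j\ge3$, the graph $G_j$ has at least $nd/40$ edges in each of $E^+,E^-$. By \ref{F1}, $H_j$ therefore has at least $\mu_jnd/160-6\ge24$ edges crossing $2$ in each of $E^+,E^-$. Moving at most $24$ of them to $H_2$, we arrange that
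\begin{equation}\label{eq:equal}
|H_j\cap E^+|=|H_j\cap E^-|.
\end{equation}
Then \eqref{eq:equal} also holds for $j=2$, because $H_1$ avoids $E^+\cup E^-$ and $|E^+|=|E^-|$.

For $j\ge2$, put $b_j=\deg_{H_j}+\frac12\deg_{R_j}-r_j$. We have $\|b_j\|_\infty\le25k$. All edges of $H_j\cup R_j$ cross $j$, so $(x_jb_j)(V)=0$. All edges of $R_j$ cross $1$, so \eqref{eq:equal} gives $(x_1b_j)(V)=0$. By \eqref{eq:XY}, $b_j(X)=b_j(Y)$ for both $j$-pairs. Hence, for $S\subseteq X$ and $T\subseteq Y$,
\[|b_j(S)-b_j(T)|\le25k\min\{|S|+|T|,\,|X\setminus S|+|Y\setminus T|\}.\]
By Lemma~\ref{lem:absorb} and Theorem~\ref{thm:flow}, there is $F\colon R_j\to[-\frac12,\frac12]$ with $\deg F=b_j$. The weighting $\frac12-F$ of the bipartite graph $R_j$ takes values in $[0,1]$ and has the integer degrees $r_j-\deg_{H_j}$. So some subgraph $R_j'\subseteq R_j$ has these degrees.

The graphs $H_j\cup R_j'$, for $2\le j\le k$, are edge-disjoint, bipartite and $r_j$-regular. The remaining edges all cross $1$, and they form an $r_1$-regular graph because $G$ is $d$-regular.
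\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n<d+g$, then $G$ has a good coloring by Lemma~\ref{lem:dense}. Otherwise, choose the reserve, twin colors and cells as in Section~\ref{sec:setup}. Take the coloring from Lemma~\ref{lem:trials} and apply Lemma~\ref{lem:balance}. The result is proper and satisfies \ref{G1}. It still follows a mixing labeling, since only vertices of $Z$ have changed, so it satisfies \ref{G2}--\ref{G4} by Lemma~\ref{lem:mixing}.

In either case $G$ has a good coloring, and Lemma~\ref{lem:reg} decomposes $G$ into $k=\lceil\log_2(d+1)\rceil$ regular bipartite spanning subgraphs.
\end{proof}

\end{document}
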